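\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{dsfont}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Delocalised Interactions and Secret Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shared entanglement lets distant parties identify a spatial superposition while disturbing it less than any classical strategy would. For two qubits, the advantage in the associated games is bounded by the concurrence and was conjectured to require usefulness for teleportation. We show that the optimal probability of winning the Bell-distinguishing game, with local ancillas allowed, equals the best fidelity of a secret bit obtained by measuring the resource locally. This holds for every mixed state, in any finite dimension and for any number of players. We tighten the concurrence bound, find all states that attain it, and disprove the conjecture. We also solve the particle-detection game for all bipartite pure states, and show that bound entanglement wins both games almost perfectly.
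\end{abstract}
\maketitle

Which entangled states are useful depends on the task. Teleportation~\cite{bennett} beyond the classical fidelity needs distillable entanglement~\cite{hhh99}, whereas a secret key can be drawn from some states that have none~\cite{hhho}. To place a quantum effect within this ordering, one needs to know how well each state can produce it.

Paige \emph{et al.}~\cite{paige} introduced delocalised interactions, in which local couplings record information about a spatial superposition with less than the classical disturbance. They quantified the effect by a Bell-distinguishing (BD) game and a particle/no-particle (PNP) game. For a two-qubit resource of concurrence $C$~\cite{wootters} they bounded the win probabilities by
\begin{equation}\label{eq:old}
p_{\rm bd}\leq\tfrac12+\tfrac12C,\qquad p_{\rm pnp}\leq\tfrac34+\tfrac14C,
\end{equation}
with equality for pure states and for some mixtures of Bell states. They also showed that $p_{\rm bd}$ can reach the fully entangled fraction $\mathcal F$, the largest overlap of the resource with a maximally entangled state. They conjectured that any BD advantage requires $\mathcal F>\frac12$, the condition for non-classical standard teleportation, and they left higher dimensions and more players open.

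Later work has enlarged the sets of states to be identified~\cite{bilash,lim,so,batin}. The closest is by Lim, Hhan and Kwon~\cite{lim}. They show that separable operations identify one of $k$ maximally entangled states non-destructively with probability at most $1/k$, or $f/k$ given a maximally entangled resource of Schmidt rank $f$. We know of no result that determines the value of a general resource.

In this work we show that the BD game measures secrecy. Its optimal win probability is the fidelity with which the players could instead have produced a shared bit unknown to the environment. For two qubits we find that Eq.~(\ref{eq:old}) is almost never tight, and that the states giving an advantage lie strictly between those with $\mathcal F>\frac12$ and the entangled states. We then treat pure states of any dimension in both games, and show that neither game needs distillable entanglement. Proofs are in the Supplemental Material.

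\emph{A lossy photon --}
We begin with a counterexample to the conjecture. Charlie (C) prepares $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$ or $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$ with equal probability, and lends one qubit each to Alice (A) and Bob (B). These qubits control unitaries $U$ and $V$ on the two halves of a shared resource $\rho$. A and B win if C finds his state intact and they name it correctly by measuring the resource. When C's test is passed, the resource has been acted on by
\begin{equation}\label{eq:K}
K_\Psi=\tfrac12(U+V)\quad\text{or}\quad K_\Phi=\tfrac12(\id+UV).
\end{equation}

Let the resource be a photon split between A and B that survives with probability $t$,
\begin{equation}
\rho_t=t\proj{\Psi^+}+(1-t)\proj{00}.
\end{equation}
Choose $U=\diag(-e^{-i\theta},1)$ and $V=\diag(e^{i\theta},-1)$. Then $K_\Psi\ket{\Psi^+}$ and $K_\Phi\ket{\Psi^+}$ are orthogonal one-photon states of squared norm $(1+\cos\theta)/2$. On the vacuum, $K_\Psi=i\sin\theta$ and $K_\Phi=0$, so the players answer $\Psi$ if they find no photon. They win with probability $\frac12[t(1+\cos\theta)+(1-t)\sin^2\theta]$. For $t\leq\frac23$ we can set $\cos\theta=t/(2-2t)$, which gives
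\begin{equation}\label{eq:photon}
p_{\rm bd}=\frac12+\frac{t^2}{8(1-t)}.
\end{equation}
This beats the classical value $\frac12$ for every $t>0$, although $\mathcal F(\rho_t)=\max\{t,\frac{1-t}2\}$ is below $\frac12$ for $0<t<\frac12$. At $t=\frac25$ we have $\mathcal F=\frac25$ and $p_{\rm bd}=\frac8{15}$, while Eq.~(\ref{eq:old}) allows $\frac7{10}$. We shall see that Eq.~(\ref{eq:photon}) is optimal.

\emph{The games --}
In the games of Ref.~\cite{paige}, C draws a question state $\ket z$ uniformly from a known set and distributes it. The players couple their shares to their parts of $\rho$ by controlled unitaries, without communicating, and return the shares. They then measure their own systems jointly and announce $z$. They win if the answer is right and the returned state passes the projection onto $\ket z$. The BD game is the one above. The PNP game has questions $\ket{\Psi^+}$ and $\ket{00}$, so that $K_\Phi$ is replaced by $\id$.

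We write $p^{\rm m}$ for the maximum win probability, and $p^{\rm a}\geq p^{\rm m}$ for the optimum when blank local ancillas may be added to the resource. Both variants appear in Ref.~\cite{paige}. All systems are finite dimensional.

The BD game extends to $n$ players and $r$ simultaneous rounds by taking the questions
\begin{equation}\label{eq:questions}
\ket z=\frac1{\sqrt d}\sum_{g}(-1)^{z\cdot g}\ket{\hat g}^{\otimes n},\qquad d=2^r.
\end{equation}
Here $z,g\in\{0,1\}^r$ and $\ket{\hat g}$ is the Hadamard basis. The original game is $n=2$, $r=1$.

\emph{Bell-distinguishing game --}
Suppose that an eavesdropper E holds a purification of $\rho$, and that each player measures locally to obtain an $r$-bit string. Let $\omega$ be the joint state of the strings and E. An ideal key is a state $\kappa\otimes\sigma_E$, where $\kappa=\frac1d\sum_x\proj x^{\otimes n}$. With $F(\omega,\sigma)=\|\sqrt\omega\sqrt\sigma\|_1$, our main result is that for all $\rho$, $n$ and $r$,
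\begin{equation}\label{eq:main}
p^{\rm a}_{\rm bd}(\rho)=\max_{\text{local POVMs},\ \sigma_E}F(\omega,\kappa\otimes\sigma_E)^2 .
\end{equation}
One ancilla qubit per player and round suffices, and none is needed if the optimal measurements are projective. Arbitrary local interactions in place of controlled unitaries do not raise the value.

For the original game, Eq.~(\ref{eq:main}) is the maximum of
\begin{equation}\label{eq:f}
\begin{split}
f_{P,Q}(\rho)={}&\tfrac12\Tr\big[\rho\,(P\otimes Q+\bar P\otimes\bar Q)\big]\\
&+\Big\|\sqrt{P\otimes Q}\;\rho\,\sqrt{\bar P\otimes\bar Q}\Big\|_1
\end{split}
\end{equation}
over $0\leq P,Q\leq\id$, where $\bar P=\id-P$ and $\bar Q=\id-Q$. The first term rewards agreement between the two bits. The second is large when E cannot tell the outcomes $00$ and $11$ apart.

The proof draws on known ideas from cryptography: private states and the privacy test~\cite{hhho,wtb}, and the duality between the secrecy of a variable and the predictability of its conjugate~\cite{koashi,renes,krs}. What we add is that every tactic in the game is dominated by a privacy test, and that every privacy test can be played as a tactic.

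Now let A and B process $N$ copies of $\rho$ by local operations and classical communication (LOCC) before the game. Equation~(\ref{eq:main}) implies that the supremal rate $r/N$ at which they can win all $r$ rounds, with probability tending to one, is exactly the distillable key of $\rho$.

\emph{Two qubits --}
The generalised robustness~\cite{robust} is defined by $1+R(\rho)=\min\Tr\sigma$, over unnormalised separable $\sigma\geq\rho$. In any dimension,
\begin{equation}\label{eq:R}
p^{\rm a}_{\rm bd}(\rho)\leq\tfrac12+\tfrac12R(\rho).
\end{equation}
For two qubits $R$ is given by a semidefinite program, and $R\leq C$ with strict inequality for almost every entangled state. An entangled state attains the BD bound of Eq.~(\ref{eq:old}) if and only if $\mathcal F=(1+C)/2$.

Equation~(\ref{eq:R}) is attained, without ancillas, by all states
\begin{equation}\label{eq:family}
\rho=\proj\chi+q\proj{10}+q'\proj{01},
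\end{equation}
where $\ket\chi=a\ket{00}+b\ket{11}$, $a,b\geq0$ and $q\geq q'\geq0$. Explicitly,
\begin{equation}\label{eq:famvalue}
2p^{\rm m}_{\rm bd}-1=R=\begin{cases}
0,& ab\leq\sqrt{qq'},\\
a^2b^2/q-q',&\sqrt{qq'}<ab\leq q,\\
2ab-q-q',& ab>q.
\end{cases}
\end{equation}
Up to a local bit flip this family contains $\rho_t$, so Eq.~(\ref{eq:photon}) is optimal.

Badzi\k{a}g \emph{et al.}~\cite{badziag} found that local damping can lift $\mathcal F$ above $\frac12$, so some advantage at $\mathcal F\leq\frac12$ could be anticipated when ancillas are available. Verstraete and Verschelde~\cite{vv03} proved that the largest $\mathcal F$ reachable from a two-qubit state by deterministic LOCC is $(1+R)/2$, using one bit of communication, and evaluated it for $\rho_t$. On the family~(\ref{eq:family}) the game reaches that same value with no communication or ancilla. Their theorem also shows that if one bit may be sent before the game, the value is exactly $(1+R)/2$ for every two-qubit state.

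That bit cannot always be dispensed with. Let
\begin{equation}\label{eq:sigma0}
\sigma_0=\tfrac1{40}\big[\diag(15,1,9,15)+3\ket{00}\bra{11}+3\ket{11}\bra{00}\big].
\end{equation}
For $0<\epsilon\leq\frac1{401}$, the state $(1-\epsilon)\sigma_0+\epsilon\proj{\Phi^+}$ is entangled but has $p^{\rm a}_{\rm bd}=\frac12$. Thus for two qubits, with or without ancillas,
\begin{equation}
\{\mathcal F>\tfrac12\}\subsetneq\{p_{\rm bd}>\tfrac12\}\subsetneq\{\text{entangled}\}.
\end{equation}

\emph{Pure states --}
Consider $\ket\psi=\sum_i\sqrt{\lambda_i}\ket{ii}$ with $\lambda_1\geq\lambda_2\geq\dots$, in any local dimensions of at least two. Here ancillas help in neither game. With $D=\diag(\sqrt{\lambda_i})$,
\begin{equation}\label{eq:bdpure}
p^{\rm m}_{\rm bd}=\max_P\tfrac12\big(\|PDP\|_2+\|\bar PD\bar P\|_2\big)^2,
\end{equation}
where $P$ runs over projectors and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If $\lambda_1\geq\frac12$ this equals $\frac12+\sqrt{\lambda_1(1-\lambda_1)}$. It equals $1$ exactly when some subset of the $\lambda_i$ sums to $\frac12$. A maximally entangled pair of qutrits therefore cannot win with certainty. For rational $\lambda_i$, deciding whether perfect play is possible is the NP-complete partition problem~\cite{karp}.

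The PNP game behaves differently. It is won with certainty exactly when $\lambda_1\leq\frac12$. Otherwise its value depends only on the two largest coefficients,
\begin{equation}\label{eq:pnppure}
\begin{split}
p^{\rm m}_{\rm pnp}&=\max_{\frac12\leq\mu\leq\lambda_1}\frac{1+k_\mu+\sqrt{(1+k_\mu)^2-4(2\mu-1)^2}}4,\\
k_\mu&=1-\frac{2(\lambda_1-\mu)(\mu-\lambda_2)}{(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2}.
\end{split}
\end{equation}
For two qubits, $\mu=\frac12$ recovers $\frac34+\frac14C$.

For mixed states we have $p^{\rm a}_{\rm pnp}\leq\frac34(1+R)$, which improves on Eq.~(\ref{eq:old}) whenever $3R<C$. An entangled two-qubit state attains the PNP bound of Eq.~(\ref{eq:old}) if and only if, in suitable local bases,
\begin{equation}\label{eq:pnpsat}
\bra{\Phi^+}\rho\ket{\Phi^+}=\tfrac12(1+C),\qquad\bra{\Phi^-}\rho\ket{\Phi^-}=0,
\end{equation}
where $\ket{\Phi^-}=(\ket{00}-\ket{11})/\sqrt2$.

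\emph{Bound entanglement --}
States with positive partial transpose (PPT) give no teleportation advantage, whatever LOCC processing is applied to any number of copies~\cite{hhh99}. They can nevertheless be close to private states. For the PPT states of Refs.~\cite{hphh,bauml}, which have local dimension $2\ell$, we obtain
\begin{equation}\label{eq:ppt}
p^{\rm m}_{\rm bd}\geq1-\frac1{1+\sqrt\ell},\qquad
p^{\rm m}_{\rm pnp}\geq1-\frac1{2(1+\sqrt\ell)}.
\end{equation}
Both values are non-classical at $\ell=2$, and both tend to one as $\ell$ grows.

\emph{Conclusions --}
We have identified the value of the BD game with the fidelity of a locally generated secret key, and its asymptotic rate with the distillable key. Concurrence and teleportation fidelity agree with this value on special states, but the game is separated from teleportation already for two qubits, and almost completely in high dimension. Two questions remain. We do not know whether the ancilla in Eq.~(\ref{eq:main}) is ever necessary. For general mixed states in the PNP game we have only bounds, and it would be interesting to know whether $\frac34+\frac14R$ is an upper bound for two qubits.

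\onecolumngrid
\newpage

\section{Supplemental Material}

\subsection{BD game and secret keys}

Let $\ket\psi$ purify $\rho$. Given local POVMs $\{M^i_x\}$, let $\omega_x$ be E's unnormalised state when all the players obtain $x$. The key registers are classical, so
\begin{equation}\label{eq:keyfid}
F(\omega,\kappa\otimes\sigma)^2=\frac1d\Big(\sum_xF(\omega_x,\sigma)\Big)^2 .
\end{equation}
We use Uhlmann's theorem~\cite{uhlmann}: $F(\omega_x,\sigma)$ is the largest overlap between purifications of the two operators, and one of the purifications may be held fixed.

\emph{Upper bound.}
Any local interaction of player $i$, ancillas included, is an isometry $W_i$. Taking matrix elements on the question share defines operators $W_i^{hg}=\bra{\hat h}W_i\ket{\hat g}$, which obey $\sum_h(W_i^{hg})^\dagger W_i^{hg}=\id$ for each $g$. When C's test is passed, the resource is acted on by
\begin{equation*}
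K_z=\bra z\bigotimes_iW_i\ket z=\frac1d\sum_g\sum_x(-1)^{z\cdot x}L^g_x,\qquad L_x^g=\bigotimes_iW_i^{g\oplus x,\,g}.
\end{equation*}
By enlarging the players' output space we may take their final measurement $\{\Pi_z\}$ to be projective. Convexity of the squared norm gives a value of $g$ for which
\begin{equation*}
p=\frac1d\sum_z\big\|\Pi_zK_z\ket\psi\big\|^2
\leq\frac1d\sum_z\Big\|\Pi_z\sum_x(-1)^{z\cdot x}L^g_x\ket\psi\Big\|^2
=\frac1d\Big\|\sum_xO_xL^g_x\ket\psi\Big\|^2,
\end{equation*}
where each $O_x=\sum_z(-1)^{z\cdot x}\Pi_z$ is unitary. Define the POVMs $M_x^i=(W_i^{g\oplus x,g})^\dagger W_i^{g\oplus x,g}$. Then $O_xL_x^g\ket\psi$ purifies $\omega_x$. Let $\ket\phi$ be a unit vector along $\sum_xO_xL_x^g\ket\psi$, and let $\sigma$ be its marginal on E. We obtain
\begin{equation*}
\Big\|\sum_xO_xL^g_x\ket\psi\Big\|=\sum_x\bra\phi O_xL_x^g\ket\psi\leq\sum_xF(\omega_x,\sigma).
\end{equation*}
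By Eq.~(\ref{eq:keyfid}), $p$ is at most the right-hand side of Eq.~(\ref{eq:main}).

\emph{Attainability.}
Fix the POVMs and $\sigma$. With $r$ blank qubits, player $i$ can realise the POVM as a projective measurement $\{E_x^i\}$. No ancilla is required if it is already projective. Choose
\begin{equation*}
W_i=\sum_xE_x^i\otimes\sum_g\ket{\widehat{g\oplus x}}\bra{\hat g}
=\sum_y\Big(\sum_x(-1)^{x\cdot y}E_x^i\Big)\otimes\proj y .
\end{equation*}
The second form shows that $W_i$ is a unitary controlled in the computational basis. It gives $K_z=\sum_x(-1)^{z\cdot x}E_x$, where the $E_x=\bigotimes_iE^i_x$ are mutually orthogonal projectors.

Let $\ket\phi$ purify $\sigma$ on a sufficiently large space $S$. Uhlmann's theorem provides isometries $J_x$ from the players' space into $S$ with $\bra\phi J_xE_x\ket\psi=F(\omega_x,\sigma)$. For their final measurement the players apply the partial isometry $\sum_x\ket x\otimes J_xE_x$, answering arbitrarily outside its support. They then measure the first register in the basis $d^{-1/2}\sum_x(-1)^{z\cdot x}\ket x$. For every question they win with probability
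\begin{equation*}
\frac1d\Big\|\sum_xJ_xE_x\ket\psi\Big\|^2\geq\frac1d\Big(\sum_xF(\omega_x,\sigma)\Big)^2 .
\end{equation*}
This proves Eq.~(\ref{eq:main}).

\emph{The original game.}
For $d=2$, Uhlmann's theorem shows that $\max_\sigma\sum_xF(\omega_x,\sigma)$ is the largest value of $\|\ket{\phi_0}+\ket{\phi_1}\|$ over purifications $\ket{\phi_x}$ of $\omega_x$. Its square is therefore $\Tr\omega_0+\Tr\omega_1+2F(\omega_0,\omega_1)$. The vectors $\sqrt{P\otimes Q}\ket\psi$ and $\sqrt{\bar P\otimes\bar Q}\ket\psi$ purify $\omega_0$ and $\omega_1$. Maximising their overlap over unitaries on AB gives the trace norm in Eq.~(\ref{eq:f}).

\emph{Rate.}
A private state is one for which measuring fixed local registers gives an ideal key against the purifying system. The distillable key is the supremal rate at which LOCC can produce private states with vanishing error~\cite{hhho}. If the output of the LOCC processing has fidelity near one with a private state, Uhlmann's theorem and monotonicity of $F$ make Eq.~(\ref{eq:main}) near one.

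Conversely, let A and B perform the optimal measurements coherently on that output, producing $\sum_{x,y}\ket{xy}\otimes(E^A_x\otimes E^B_y)\ket\psi$. After adding blank ancillas if necessary, choose purifications $\ket{\phi_x}$ of $\sigma$ with $\bra{\phi_x}E_x\ket\psi=F(\omega_x,\sigma)$. The vector $d^{-1/2}\sum_x\ket{xx}\ket{\phi_x}$ purifies a private state, and its squared overlap with the state produced is $p^{\rm a}_{\rm bd}$. The two rates therefore coincide.

\subsection{Robustness bound and its saturation}

For a pure product state with $\langle P\rangle=s$ and $\langle Q\rangle=s'$,
\begin{equation}\label{eq:product}
f_{P,Q}=\frac12\Big(\sqrt{ss'}+\sqrt{(1-s)(1-s')}\Big)^2=\frac12-\frac12\Big(\sqrt{s(1-s')}-\sqrt{(1-s)s'}\Big)^2 .
\end{equation}
Separable states therefore win with probability at most $\frac12$. A fixed tactic wins with probability $\Tr G\rho$ for some $0\leq G\leq\id$. If $\sigma\geq\rho$ is separable, then $\Tr G\rho\leq\Tr G\sigma\leq\frac12\Tr\sigma$, which is Eq.~(\ref{eq:R}). The argument also covers LOCC processing before the game, since that preserves separability.

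For two qubits we use three known facts. PPT is equivalent to separability~\cite{hhh96}. The partial transpose $\rho^\Gamma$ of an entangled state has exactly one negative eigenvalue $-\mathcal N/2$~\cite{stv}. Finally, $\mathcal N\leq C$~\cite{vadm}.

The following comparison of $R$ and $C$ is essentially that of Refs.~\cite{vv02,vv03}. Choose local bases in which the negative eigenvector is $\ket\eta=\eta_1\ket{01}-\eta_2\ket{10}$, with $\eta_1,\eta_2\geq0$. The diagonal operator $Y=(\eta_1+\eta_2)(\eta_1\proj{01}+\eta_2\proj{10})$ satisfies $Y\geq\proj\eta$. Hence $\rho+\frac{\mathcal N}2Y$ is PPT, and
\begin{equation*}
R\leq\tfrac12\mathcal N(\eta_1+\eta_2)^2\leq\mathcal N\leq C .
\end{equation*}
Equality $R=C$ requires $\ket\eta$ to be maximally entangled, which holds only on a set of measure zero.

If $p^{\rm a}_{\rm bd}=(1+C)/2$, then Eq.~(\ref{eq:R}) forces $R=\mathcal N=C$ and $\eta_1=\eta_2$. In that case $\proj\eta^\Gamma=\frac12\id-\proj{\Phi^+}$, so $\bra{\Phi^+}\rho\ket{\Phi^+}=(1+C)/2$. Together with $\mathcal F\leq p^{\rm m}_{\rm bd}$~\cite{paige}, this shows that the concurrence bound is attained exactly when $\mathcal F=(1+C)/2$.

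For the family~(\ref{eq:family}), take $U=\diag(1,e^{2i\alpha})$ and $V=\diag(e^{2i\beta},-1)$. Up to a common diagonal unitary, which the players undo before measuring, Eq.~(\ref{eq:K}) becomes
\begin{equation*}
K_\Psi=\diag\big(\cos\beta,\,0,\,\cos(\alpha-\beta),\,\sin\alpha\big),\qquad
K_\Phi=\diag\big(\cos\beta,\,0,\,\cos(\alpha+\beta),\,-\sin\alpha\big).
\end{equation*}
They answer $\Phi$ if they find $\ket{\Phi^-}$, and $\Psi$ otherwise. This gives $2p=(a\cos\beta+b\sin\alpha)^2+q\cos^2(\alpha-\beta)$. Put $\alpha=\beta+\arcsin x$ with $0\leq x\leq1$. The bracket becomes $(a+bx)\cos\beta+b\sqrt{1-x^2}\sin\beta$, and its largest square is $a^2+b^2+2abx$. Since $a^2+b^2+q+q'=1$,
\begin{equation*}
2p-1=2abx-qx^2-q'.
\end{equation*}
The choices $x=ab/q$ and $x=1$ give the second and third lines of Eq.~(\ref{eq:famvalue}), and guessing gives the first.

The same numbers bound $R$ from above. In the first case $\rho$ is PPT. In the second it becomes PPT when $q'$ is raised to $a^2b^2/q$, and in the third when $q$ and $q'$ are both raised to $ab$. With Eq.~(\ref{eq:R}), this proves Eq.~(\ref{eq:famvalue}).

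To evaluate $\mathcal F(\rho_t)$, note that a maximally entangled state has amplitudes of modulus $c/\sqrt2$ on $\ket{01}$ and $\ket{10}$, and $\sqrt{(1-c^2)/2}$ on $\ket{00}$, for some $0\leq c\leq1$. Its overlap with $\rho_t$ is at most $tc^2+(1-t)(1-c^2)/2$, and this is attained at $c=0$ and $c=1$.

\subsection{Entangled states with no BD advantage}

The state $\rho=(1-\epsilon)\sigma_0+\epsilon\proj{\Phi^+}$ has $|\rho_{00,11}|^2>\rho_{01,01}\rho_{10,10}$ for $\epsilon>0$, so it is entangled. We show that $f_{P,Q}(\rho)\leq\frac12$ for all $P$ and $Q$ when $\epsilon\leq\frac1{401}$.

Write $P=p_0\id+\vec p\cdot\vec\sigma$ and $Q^T=q_0\id+\vec q\cdot\vec\sigma$. Set $\vec u=(\vec p+\vec q)/2$, $\vec v=(\vec p-\vec q)/2$ and $\tau=\Tr P+\Tr Q$. Replacing both effects by their complements leaves $f$ unchanged, so we may assume $\tau\leq2$. We may also assume $\tau>0$, since otherwise $f=\frac12$.

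First consider $\ket{\Phi^+}$. Let $\pi_{xy}$ be the outcome probabilities, and let $e=(\pi_{01}+\pi_{10})/2$. We have $\pi_{00}\pi_{11}-\pi_{01}\pi_{10}=\vec p\cdot\vec q\leq|\vec u|^2$ and $e^2\geq\pi_{01}\pi_{10}$. Also $\pi_{00}\leq\pi_{11}$ and $\pi_{00}+e=\tau/4$. Therefore
\begin{equation}\label{eq:gain}
f_{P,Q}(\Phi^+)-\frac12=\sqrt{\pi_{00}\pi_{11}}-e=\frac{\pi_{00}\pi_{11}-e^2}{\sqrt{\pi_{00}\pi_{11}}+e}\leq\frac{4|\vec u|^2}\tau .
\end{equation}

For a pure product state, $(\sqrt{s(1-s')}+\sqrt{(1-s)s'})^2\leq2(s+s')\leq2\tau$. Equation~(\ref{eq:product}) then gives
\begin{equation}\label{eq:loss}
f_{P,Q}-\frac12\leq-\frac{(s-s')^2}{4\tau},\qquad s-s'=p_0-q_0+\vec u\cdot(\vec a-\vec b)+\vec v\cdot(\vec a+\vec b).
\end{equation}
Here $\vec a$ is the Bloch vector of A's state, and $\vec b$ is that of the complex conjugate of B's state.

The state $\sigma_0$ is the equal mixture of $\ket{00}$, $\ket{11}$ and the two families
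\begin{equation*}
\tfrac1{\sqrt{20}}(\ket0+\zeta\ket1)(3\ket0+\bar\zeta\ket1),\qquad
\tfrac1{\sqrt{20}}(\ket0+3\zeta\ket1)(\ket0+\bar\zeta\ket1),
\end{equation*}
with $\zeta$ uniform on the unit circle. Let $\hat n$ be the unit vector in the $xy$ plane with azimuth $\arg\zeta$. In the four cases, respectively,
\begin{equation*}
\vec a-\vec b=0,\quad 0,\quad\tfrac25\hat n-\tfrac45\hat z,\quad-\tfrac25\hat n-\tfrac45\hat z;\qquad\quad
\vec a+\vec b=2\hat z,\quad-2\hat z,\quad\tfrac85\hat n+\tfrac45\hat z,\quad\tfrac85\hat n-\tfrac45\hat z .
\end{equation*}
These two random vectors are uncorrelated, and the first has covariance matrix $\frac1{25}\diag(1,1,4)$. The mean of $(s-s')^2$ is thus at least $|\vec u|^2/25$. Since $f_{P,Q}$ is convex in the state, Eqs.~(\ref{eq:gain}) and (\ref{eq:loss}) give
\begin{equation*}
f_{P,Q}(\rho)-\frac12\leq\frac{|\vec u|^2}\tau\Big(4\epsilon-\frac{1-\epsilon}{100}\Big)\leq0 .
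\end{equation*}

\subsection{BD game for pure states}

Define the positive semidefinite form $(X,Y)=\Tr X^\dagger DYD=\sum_{ij}\sqrt{\lambda_i\lambda_j}\,\bar X_{ij}Y_{ij}$. It satisfies
\begin{equation}\label{eq:form}
\bra\psi X^\dagger\otimes Y\ket\psi=(X,Y^T),\qquad{\rm Re}\,(X,Y)\leq\Big(\frac{X+Y}2,\frac{X+Y}2\Big).
\end{equation}
Compress $P$ and $Q$ to the supports of the reduced states, and put $T=(P+Q^T)/2$. Then
\begin{equation*}
\sqrt{2f_{P,Q}(\psi)}=\sqrt{(P,Q^T)}+\sqrt{(\bar P,\bar Q^T)}\leq\sqrt{(T,T)}+\sqrt{(\id-T,\id-T)},
\end{equation*}
with equality if $P=Q^T$. The right-hand side is convex on $0\leq T\leq\id$, so it is maximised by a projector. This proves Eq.~(\ref{eq:bdpure}) and shows that no ancilla is needed.

For a projector, $\|PDP\|_2^2\leq\Tr PD^2$, with equality exactly when $[P,D]=0$. The value $1$ is therefore reached exactly when some projector commuting with $D$ has $\Tr PD^2=\frac12$. This is the subset condition.

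Now let $\lambda_1=\cos^2\vartheta$ with $0\leq\vartheta\leq\pi/4$. The leading Schmidt term is a product state at angle $\vartheta$ from $\ket\psi$, and it wins with probability at most $\frac12$. Monotonicity of the fidelity under the measurement $\{G,\id-G\}$ gives $\arccos\sqrt p\geq\pi/4-\vartheta$. Hence $p\leq\frac12+\sqrt{\lambda_1(1-\lambda_1)}$, which is attained by the projector onto the leading Schmidt vector.

\subsection{PNP game for pure states}

Let $K=(U+V)/2$, $k=\bra\psi K^\dagger K\ket\psi$ and $h=|\bra\psi K\ket\psi|^2$. As in Ref.~\cite{paige}, the best final measurement gives $p=(1+m)/2$, where $m$ is the largest eigenvalue of $K\proj\psi K^\dagger-\proj\psi$. The two relevant eigenvalues have sum $k-1$ and product $h-k$, so
\begin{equation}\label{eq:m}
m=\frac{k-1+\sqrt{(1+k)^2-4h}}2=k-\frac h{1+m}.
\end{equation}
This increases with $k$ and decreases with $h$.

If $\lambda_1\leq\frac12$, the $\lambda_j$ are the side lengths of a possibly degenerate polygon. There are then phases with $\sum_j\lambda_je^{i\theta_j}=0$. Taking $U=V=\diag(e^{i\theta_j})$ gives $k=1$, $h=0$ and $p=1$.

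Suppose that $\lambda_1>\frac12$. We include ancillas and equalise the local dimensions by appending zero Schmidt coefficients. The contraction $T=(U+V^T)/2$ has $h=|\sum_j\lambda_jT_{jj}|^2$, and Eq.~(\ref{eq:form}) gives $2k\leq1+(T,T)$. Dilating $T$ to a unitary, on further zero coefficients, changes neither expression. For the upper bound we may therefore take $U=V^T=T$ unitary. Its rows and columns have unit norm, so
\begin{equation}\label{eq:cost}
1-k=\frac14\sum_{ij}\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2|T_{ij}|^2 .
\end{equation}

Fix the overall phase so that $c=T_{11}\geq0$, and write
\begin{equation*}
T=\begin{pmatrix}c&\sqrt{1-c^2}\,y^\dagger\\ \sqrt{1-c^2}\,x&B\end{pmatrix}
\end{equation*}
with unit vectors $x$ and $y$. For $j\geq2$ let $w_j=(|x_j|^2+|y_j|^2)/2$, and define
\begin{equation*}
\nu=\sum_{j\geq2}w_j\lambda_j\leq\lambda_2,\qquad\mu_0=\frac{1+c}2\lambda_1+\frac{1-c}2\nu .
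\end{equation*}
Unitarity gives $|B|=\id-(1-c)yy^\dagger$ and $|B^\dagger|=\id-(1-c)xx^\dagger$. The polar decomposition and the Cauchy--Schwarz inequality give $|B_{jj}|\leq\sqrt{|B|_{jj}|B^\dagger|_{jj}}\leq1-(1-c)w_j$. Hence
\begin{equation*}
\sqrt h\geq c\lambda_1-(1-\lambda_1)+(1-c)\nu=2\mu_0-1 .
\end{equation*}
Next keep only the first row and column in Eq.~(\ref{eq:cost}), and use convexity of $\lambda\mapsto(\sqrt{\lambda_1}-\sqrt\lambda)^2$. This gives
\begin{equation*}
1-k\geq\frac{1-c^2}2\big(\sqrt{\lambda_1}-\sqrt\nu\big)^2=g(\mu_0,\nu),\qquad
g(\mu,\nu)\equiv\frac{2(\lambda_1-\mu)(\mu-\nu)}{(\sqrt{\lambda_1}+\sqrt\nu)^2}.
\end{equation*}

Put $\mu=\max\{\mu_0,\frac12\}$, so that $h\geq(2\mu-1)^2$. The function $g$ decreases in its first argument on $[(\lambda_1+\nu)/2,\lambda_1]$, an interval containing both $\mu_0$ and $\mu$. It decreases in its second argument on $[0,\mu]$, and $\nu\leq\lambda_2\leq\mu$. Therefore $1-k\geq g(\mu,\lambda_2)=1-k_\mu$. By Eq.~(\ref{eq:m}), the right-hand side of Eq.~(\ref{eq:pnppure}) is an upper bound.

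To attain it, let $\ket w$ be a real unit vector in the span of the first two Schmidt vectors, with $\bra wD^2\ket w=\mu$. Then $U=V=2\proj w-\id$ gives $h=(2\mu-1)^2$ and $k=k_\mu$, without ancillas. The value is below one, because $h=0$ forces $\mu=\frac12$, where $k_\mu<1$.

\subsection{PNP game for mixed states}

For a pure state, let ${\rm cov}=\langle U^\dagger V\rangle-\langle U^\dagger\rangle\langle V\rangle$. Since $m\leq1$ and $h\geq{\rm Re}\,\langle U^\dagger\rangle\langle V\rangle$, Eq.~(\ref{eq:m}) recovers the covariance bound of Ref.~\cite{paige},
\begin{equation}\label{eq:cov}
m\leq k-\tfrac12h\leq\tfrac12(1+{\rm Re\,cov}).
\end{equation}
Equality in the first step needs $h=0$ or $m=1$, and the latter also implies $h=0$. Product states have ${\rm cov}=0$, so separable states win with probability at most $\frac34$. The argument for Eq.~(\ref{eq:R}) now gives $p^{\rm a}_{\rm pnp}\leq\frac34(1+R)$.

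The supplement of Ref.~\cite{paige} states that $m=\frac12(1+\max|{\rm cov}|)$ is attainable for all pure states. This is true for two qubits but fails in higher dimension. For $\lambda_1=\frac34$, the choice $U=V=\diag(1,-1,\dots,-1)$ has ${\rm cov}=\frac34$. Reaching $m=\frac78$ would require $k_\mu-\frac8{15}(2\mu-1)^2\geq\frac78$ for some $\mu\in[\frac12,\frac34]$. In the limit $\lambda_2\to0$ the left-hand side is convex in $\mu$, with endpoint values $\frac23$ and $\frac{13}{15}$, so this is impossible for small $\lambda_2$.

We now prove Eq.~(\ref{eq:pnpsat}). For two qubits, compressing $U$ and $V$ to the blank ancilla states gives contractions $T_A=\alpha_0\id+\vec\alpha\cdot\vec\sigma$ and $T_B=\beta_0\id+\vec\beta\cdot\vec\sigma$. They fix all inner products among vectors $\ket\xi$ and $K\ket\xi$ with $\ket\xi$ a two-qubit state. The win probability for the best measurement is thus a continuous function of $T_A$ and $T_B$, and the optimum with ancillas is attained.

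In the Schmidt basis of a pure state of concurrence $C$,
\begin{equation*}
{\rm cov}=C\,(\bar\alpha_1\beta_1-\bar\alpha_2\beta_2+C\bar\alpha_3\beta_3),\qquad|\alpha_0|^2+|\vec\alpha|^2=\tfrac12\Tr T_A^\dagger T_A\leq1,
\end{equation*}
and likewise for $\beta$. So $|{\rm cov}|\leq C$. If ${\rm Re\,cov}=C>0$, then $T_A$ and $T_B$ are traceless unitaries. Each is then a phase times a Hermitian operator, and the phases agree up to sign because ${\rm cov}$ is real. In suitable local bases, and up to an overall phase, $K=\proj{00}-\proj{11}$.

Suppose that an entangled $\rho$ attains the PNP bound of Eq.~(\ref{eq:old}). Then $\Tr\Pi(K\rho K^\dagger-\rho)=(1+C)/2$ for some $K$ and some effect $\Pi$. Every member of a decomposition of $\rho$ with minimal average concurrence must saturate both Eq.~(\ref{eq:cov}) and the bound on ${\rm cov}$. At least one member is entangled, which fixes $K$ as above. Every member has $h=0$ and $m=k$, so $\Tr K\rho K^\dagger=(1+C)/2$.

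It follows that $K\rho K^\dagger$ and $\rho$ are orthogonal, that is, $\rho_{00,00}^2+\rho_{11,11}^2=2|\rho_{00,11}|^2$. By positivity, the block of $\rho$ on $\ket{00},\ket{11}$ is then $(1+C)/2$ times a maximally entangled projector. After a local phase rotation this is Eq.~(\ref{eq:pnpsat}). Conversely, if Eq.~(\ref{eq:pnpsat}) holds, then $U=V=Z$ and $\Pi=\proj{\Phi^-}$ attain the bound.

\subsection{Bound entangled resources}

We recall the states of Refs.~\cite{hphh,bauml}. Each player holds a qubit and an $\ell$-level system. Let $H$ be the unitary $\ell\times\ell$ Fourier matrix. On the two $\ell$-level systems, define the unitary $\Omega=\sqrt\ell\sum_{ij}H_{ij}\ket{ij}\bra{ji}$ and the projector $\Delta=\sum_i\proj{ii}$. With $q=1/(1+\sqrt\ell)$, let
\begin{align*}
\gamma_\pm&=\frac1{2\ell^2}\Big[(\proj{00}+\proj{11})\otimes\id\pm\ket{00}\bra{11}\otimes\Omega\pm\ket{11}\bra{00}\otimes\Omega^\dagger\Big],\\
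\rho&=(1-q)\gamma_++\frac q{2\ell}(\proj{01}+\proj{10})\otimes\Delta .
\end{align*}
Here $\Omega^\Gamma=\sqrt\ell\,\tilde H$, where $\tilde H=\sum_{ij}H_{ij}\ket{ii}\bra{jj}$ is unitary on the range of $\Delta$. The only non-diagonal block of $\rho^\Gamma$ is
\begin{equation*}
\frac q{2\ell}\begin{pmatrix}\Delta&\tilde H\\ \tilde H^\dagger&\Delta\end{pmatrix}\geq0,
\end{equation*}
so $\rho$ is PPT.

Take $U=V=Z$ on the qubits. Then $K_\Phi\rho K_\Phi^\dagger=(1-q)\gamma_+$ and $K_\Psi\rho K_\Psi^\dagger=(1-q)\gamma_-$. The state $\gamma_-$ is orthogonal to both $\gamma_+$ and $\rho$. Answering $\Psi$ exactly on its support wins the BD game with probability $1-q$, and the PNP game with probability $1-q/2$. This is Eq.~(\ref{eq:ppt}).

\end{document}
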